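\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Sticky limits]{The universality of sticky Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sticky Brownian motions are known to be the scaling limits of particles in two special kinds of random medium: nearest neighbour walks with independent sites, and Gaussian flows that are white in time. We remove these restrictions. For walks with jumps of finite variance in a spatially dependent environment, we give a necessary and sufficient condition for the $N$ point motions to converge, and identify the limit. For diffusion in a smooth, renewing velocity field, we show that the splitting rule does not depend on the law of the field, except through one constant.
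\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is a theorem of Warren \cite{w} about particles carried by a Gaussian velocity field on the line, smooth in space and white in time. The model is a simplified form of one due to Gaw\c{e}dzki and Horvai \cite{gh}. Seen from far away the particles coalesce. But if each is also given a small independent diffusivity, of just the right size, then they converge to sticky Brownian motions, which move independently while apart and spend a positive amount of time together. Howitt and Warren \cite{hw} constructed a family of such processes, indexed by a finite measure $\nu$ on $[0,1]$. This \emph{splitting measure} governs the proportions in which a large cluster breaks in two. The case of Lebesgue measure is due to Le Jan and Raimond \cite{lr2}, and is exactly solvable \cite{br}.

The same processes arise from random walks in space-time random environments. This was shown by Le Jan and Lemaire \cite{ll} for Beta distributed environments, and by Howitt and Warren \cite{hw} and Schertzer, Sun and Swart \cite{sss} for general laws. In these results the steps are to nearest neighbours and the sites are independent. Longer jumps were treated in \cite{acr} for two particles of the inclusion process, but two particles see only the total mass of $\nu$.

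Much more is known about the universality of neighbouring objects. The Brownian web attracts coalescing walks with $3+\delta$ moments \cite{nrs,bmsv} and a large class of monotone flows \cite{nt,clpz}. Sun, Swart and Yu \cite{ssy} extended the first of these results to the Brownian net. In a fixed environment, moderate deviations lead to the KPZ equation in great generality \cite{ddp,par}. As far as we know, the corresponding problem for the sticky limit has remained open. For three or more particles there was no convergence theorem, and no candidate for $\nu$, once paths can jump over one another or the velocity has a positive correlation time. We solve the problem for two classes of models, one for each of these difficulties.

In both classes there is a parameter $n$, usually omitted from the notation. Particles $S_1,\ldots,S_N$ move independently given the environment. After averaging over the environment each is, at integer times, a random walk whose step $\xi$ has mean $v$ and variance $\sigma^2$. We study
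\begin{equation}\label{scale}
X^n(t)=\frac{S(\lfloor nt\rfloor)-\lfloor nt\rfloor v}{\sigma\sqrt n},
\end{equation}
with deterministic starting points such that $X^n(0)$ converges. The difference $D=S_1-S_2$ is a Markov chain and a martingale. We write $\PP_r$ for its law started from $r$, and $T$ for its hitting time of $0$. We write $\kappa(r)$ for the covariance of the steps made by two particles at distance $r$.

In the first class the environment is a family $(\omega_{k,x};k\geq0,x\in\Z)$ of random probability measures on $\Z$, and a particle at $x$ at time $k$ makes a jump with law $\omega_{k,x}$. The rows $\omega_{k,\cdot}$ are independent and identically distributed, and the law of a row is invariant under shifts. We make three assumptions.
\begin{itemize}
\item[(A)] The variables $(\xi-v)^2$ are uniformly integrable as $n$ varies.
\item[(B)] $\sup_n|\kappa(r)|\to0$ as $|r|\to\infty$.
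\item[(C)] For each $r$ there is a $k$ with $\inf_n\PP_r(T\leq k)>0$.
\end{itemize}
If the sites are independent then (B) is automatic. In that case (C) holds, after discarding finitely many $n$, whenever the law of $\xi$ has a limit which is not carried by a coset of a proper subgroup of $\Z$.

Given $\omega$, draw one arrow from each $\omega_{k,x}$, independently. Let $\varphi_k(x)$ be the position reached from $x$ by following the arrows for $k$ steps. These paths coalesce when they meet, but they may cross. Let $\pi$ be an independent copy of $\omega_{0,0}$, and put $Q_k(z)=\pi\{x:\varphi_k(x)>z\}$. We define a measure $\nu_n$ on $[0,1]$ by requiring, for continuous $f$,
\begin{equation}\label{nun}
\int f\,d\nu_n=\lim_{k\to\infty}\frac{\sqrt n}{2\sigma}\sum_{z\in\Z}
\E\bigl[f(Q_k(z))\,Q_k(z)(1-Q_k(z))\bigr].
\end{equation}

\begin{theorem}\label{main}
Assume {\rm(A), (B)} and {\rm(C)}. Then \eqref{nun} defines a finite measure for every $n$, and the following hold.
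\begin{itemize}
\item[(i)] If $\nu_n$ converges weakly to a finite measure $\nu$, then for every $N$ the process $X^n$ converges in law to sticky Brownian motions with splitting measure $\nu$.
\item[(ii)] If $\nu_n[0,1]\to\infty$, then for every $N$ it converges in law to independent Brownian motions.
\item[(iii)] Conversely, if $X^n$ started from the origin converges in law for every $N$, then the hypothesis of {\rm(i)} or of {\rm(ii)} holds.
\end{itemize}
\end{theorem}

For independent sites and steps in $\{0,1\}$ this reduces to the criterion of \cite{sss}. The moment assumption is the one needed for a single particle to converge to Brownian motion. It is too weak for the arrows to converge to the Brownian web \cite{bmsv}, so the theorem cannot be reached through the web. Lattice models in continuous time are included by sampling them at integer times, since dependence between sites is allowed.

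In the second class the particles solve
\[
dS_i=u(t,S_i)\,dt+\eps\,dB_i,\qquad \eps=\alpha/\sqrt n,
\]
where $\alpha>0$ and the $B_i$ are independent Brownian motions. The random field $u$ is independent of them and does not depend on $n$. It is \emph{renewing}: its restrictions to the time intervals $[k,k+1)$ are independent and identically distributed. Its law is invariant under spatial shifts, and $u$, $\partial_xu$ and $\partial_x^2u$ are bounded by a constant $M$. Let $\varphi_t$ now denote the flow of $u$, with no diffusivity. We assume only that
\begin{itemize}
\item[(D)] $\sigma_0^2=\Var\varphi_1(0)>0$, and $\Cov(\varphi_1(0),\varphi_1(r))\to0$ as $|r|\to\infty$.
\end{itemize}
Put $J=\varphi_1'(0)$ and $W=\int_0^1\varphi_t'(0)^{-2}dt$. We shall see that $J$ has mean one and is not constant. Under $\tilde\PP$, let $(J_k,W_k)$ be independent pairs, each having the law of $(J,W)$ weighted by $J$. Since $\tilde\E\log J_1=\E[J\log J]>0$, we may define
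\begin{equation}\label{Theta}
V=\sum_{k\geq1}\frac{W_k}{(J_1\cdots J_{k-1})^2},\qquad
\Theta=\tilde\E\bigl[\sqrt V-\sqrt{V-W_1}\,\bigr]\in(0,\infty).
\end{equation}

\begin{theorem}\label{flow}
Assume {\rm(D)}, and let $\Phi$ be the standard normal distribution function. For every $N$ the process $X^n$ converges in law to sticky Brownian motions with splitting measure
\[
\nu(dq)=\frac{\alpha\Theta}{2\sigma_0}\,\frac{q(1-q)}{\Phi'(\Phi^{-1}(q))}\,dq.
\]
\end{theorem}

Up to a constant this is the measure found in \cite{w}. It is therefore a consequence of smoothness and molecular diffusion, and not of the velocity being Gaussian or white in time. The constant $\Theta$ has the form of the tail constants of Goldie \cite{goldie}. We do not treat environments whose memory extends across the renewal times.

The plan of the proofs comes from \cite{w}. There a convex, piecewise linear test function is corrected on the microscopic scale so that it has constant drift on a tight cluster. Convexity makes the drift nonnegative elsewhere, two point estimates bound it from above, and an induction on $N$ does the rest. Our main task is to find such corrections when no differential equation is available. On the lattice we use the expected position of the rightmost arrow path in the distant future. The comparison of a flow of kernels with a coalescing flow goes back to Le Jan and Raimond \cite{lr1}.

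It remains to say what the limit is. We use the form of the Howitt--Warren martingale problem given in \cite{sss}, with zero drift. For a finite measure $\nu$ on $[0,1]$ put $\beta(1)=0$ and
\begin{equation}\label{beta}
\beta(m)=2\int\sum_{j=0}^{m-2}(1-q)^j\,\nu(dq),\qquad m\geq2.
\end{equation}
For a non-empty $\Delta\subseteq\{1,\ldots,N\}$ let $f_\Delta(x)=\max_{i\in\Delta}x_i$, and let $m_\Delta(x)$ be the number of $i\in\Delta$ at which this maximum is attained. A continuous, square integrable process $X$ is a family of sticky Brownian motions with splitting measure $\nu$ if, in its own filtration, every
\begin{equation}\label{mp}
f_\Delta(X(t))-\int_0^t\beta\bigl(m_\Delta(X(s))\bigr)\,ds
\end{equation}
is a martingale, and
\begin{equation}\label{bracket}
\langle X_i,X_j\rangle(t)=\int_0^t\one(X_i(s)=X_j(s))\,ds .
\end{equation}
For each starting point such a process exists and is unique in law. This is the main theorem of \cite{hw}, as reformulated in \cite[Appendix A]{sss}.

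\section{Heuristic derivation of the splitting measures}

This section explains the two formulae. Its arguments are not rigorous and are not used later.

In the limit process, consider the splits of a cluster in which a fraction $q$ goes to the right and the two parts reach a small distance $\ell$. These occur at rate approximately $2\nu(dq)/(q(1-q)\ell)$. On the lattice, suppose that $\omega_{0,0}$ is a point mass except with probability $\alpha/\sqrt n$, when it equals $q\delta_r+(1-q)\delta_0$ for some fixed $r>0$. The distance between the two parts is a martingale, stopped at zero. It can jump over zero, and the effect of this is measured by
\begin{equation}\label{wdef}
w(r)=\lim_{k\to\infty}\E_r|D_{k\wedge T}|-|r|.
\end{equation}
It reaches a distant level $L$ with probability about $(r+w(r)/2)/L$, and reaches $-L$ with probability about $w(r)/2L$. Comparing rates gives
\[
\nu_n=\frac{\alpha}{2\sigma}\,q(1-q)\Bigl\{\bigl(r+\tfrac12w(r)\bigr)\delta_q+\tfrac12w(r)\,\delta_{1-q}\Bigr\}.
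\]
So a split may appear in the limit as its own mirror image. If a cluster breaks into many pieces, it is much more likely that two groups survive for a long time than that three do. Then $Q_k(z)$ is the mass of the right hand group for $z$ in the gap between the groups, and is $0$ or $1$ elsewhere. This leads to \eqref{nun}.

In a smooth flow a tight cluster feels only the velocity gradient. Given $u$ it is therefore a Gaussian cloud, whose width fluctuates. Now and then the cloud is stretched so far that it is cut at a point, and on the scale of the cloud this point is uniformly distributed. The fraction on one side is then $\Phi(z)$, with $z$ chosen according to Lebesgue measure, which is the picture suggested in \cite{w}. The law of $u$ decides only how often this happens. The chance of a cut is proportional to the width, and this is the reason for weighting by $J$ in \eqref{Theta}.

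\section{Proof of main results}

We first isolate what the two models have in common. In both, $S$ is a Markov chain invariant under common shifts, and any $m$ of its coordinates form the $m$ point chain. Given the past, each step has the law of $\xi$. Condition (A) holds, and $\sigma$ is bounded away from $0$ for large $n$, by Lemmas \ref{visits} and \ref{onestep}. Constants $c,C>0$ do not depend on $n$, and $\diam x=\max_ix_i-\min_ix_i$.

Let $\rho_n$ be the size of a tight cluster. It is $0$ on the lattice and $\eps$ for the flow. We shall verify the following conditions for all large $K$ and all $\eta,t>0$.
\begin{itemize}
\item[(P1)] Uniformly in the starting point,
\[
\limsup_{n\to\infty}\frac1n\,\E\,\#\{k<nt: K\rho_n<|D_k|\leq\eta\sqrt n\}\leq C\sqrt t\,(K^{-1}+\eta).
\]
\item[(P2)] As $n\to\infty$, $\kappa(r)/\sigma^2$ tends to $1$ uniformly for $|r|\leq K\rho_n$, and to $0$ uniformly for $|r|>\eta\sqrt n$.
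\item[(P3)] For each $m\geq2$ and each $n$ there is a function $g$ of $m$ coordinates such that, for every $\delta>0$,
\begin{equation}\label{growth}
|g(x)-\max_ix_i|\leq\delta\diam x+C_\delta .
\end{equation}
Its drift $b(x)=\E_x\,g(S(1))-g(x)-v$ satisfies $0\leq\sqrt n\,b/\sigma\leq C$. Moreover $\sqrt n\,b(x)/\sigma\to\beta(m)$ uniformly for $\diam x\leq K\rho_n$, where $\beta$ is given by \eqref{beta}.
\end{itemize}

By (A) and the invariance principle for triangular arrays, each coordinate of $X^n$ converges to Brownian motion. Hence the laws of $X^n$ are tight and their limit points are continuous. Since the second moments converge too, the variables $X^n_i(t)^2$ are uniformly integrable. For a limit point $X$, let $O_\Delta(t)$ be the amount of time before $t$ at which the coordinates in $\Delta$ are all equal. The key step is the following counterpart of \cite[Lemma 2]{w}.

\begin{lemma}\label{key}
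Assume {\rm(P1)--(P3)} and let $X$ be a limit point. Its coordinates are martingales satisfying \eqref{bracket}. If $\Delta$ has $m\geq2$ elements, then
\[
Z(t)=f_\Delta(X(t))-\beta(m)O_\Delta(t)
\]
is a submartingale, and $Z(t)-C(t-O_\Delta(t))$ is a supermartingale.
\end{lemma}

The functions required in (P3) are supplied by the next two propositions. In the first, $\xi_1,\xi_2,\ldots$ are conditionally independent samples from $\omega_{0,0}$.

\begin{proposition}\label{lattice}
Assume {\rm(A)--(C)}. For each finite non-empty $A\subset\Z$ the limit
\[
g(A)=\lim_{k\to\infty}\bigl(\E\max\varphi_k(A)-kv\bigr)
\]
exists. Put $g(x)=g(\{x_1,\ldots,x_m\})$ and $\gamma(m)=\E\,g(\xi_1,\ldots,\xi_m)-v$. Then \eqref{growth} holds, $0\leq b\leq(m-1)\gamma(2)$ everywhere, and $b=\gamma(m)$ on the diagonal. The measure $\nu_n$ exists, and
\begin{equation}\label{moments}
\frac{\sqrt n\,\gamma(m)}{\sigma}=2\int\sum_{j=0}^{m-2}(1-q)^j\,\nu_n(dq).
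\end{equation}
\end{proposition}

\begin{proof}
Write $g_k(A)=\E\max\varphi_k(A)-kv$. Each $\varphi_k(x)-kv$ is a martingale and the maximum is convex, so $g_k(A)$ increases with $k$. The difference of two arrow paths has the law of $D_{k\wedge T}$. So, with $a=\max A$,
\[
0\leq g_k(A)-a\leq\sum_{x\in A}\E\bigl(\varphi_k(x)-\varphi_k(a)\bigr)^+\leq\frac12\sum_{x\in A}w(x-a).
\]
Lemma \ref{killed} now shows that $g$ is finite and satisfies \eqref{growth}. By the Markov property and monotone convergence,
\begin{equation}\label{harmonic}
\E\,g(\varphi_1(A))=g(A)+v .
\end{equation}
Next, for $a\in A$ and any $y$,
\begin{equation}\label{submod}
0\leq g(A\cup\{y\})-g(A)\leq g(\{a,y\})-a,
\end{equation}
because $\max\varphi_k(A\cup\{y\})-\max\varphi_k(A)$ lies between $0$ and $(\varphi_k(y)-\varphi_k(a))^+$.

Start the particles from $x$, and choose one leader at each occupied site. The set of positions of the leaders after one step has the law of $\varphi_1(\{x_1,\ldots,x_m\})$. By \eqref{harmonic}, $b(x)$ is therefore the expected increase in $g$ when the other particles are added to this set. Add them one at a time, and apply \eqref{submod} with $a$ the new position of the corresponding leader. Each contributes at least $0$, and on average at most $\gamma(2)$. On the diagonal $b=\gamma(m)$ by definition.

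Finally take $\xi_1,\ldots,\xi_m$ independent of $\varphi$. The expected maximum of the $\varphi_k(\xi_i)$, less the expectation of one of them, is
\[
\E\,g_k(\{\xi_1,\ldots,\xi_m\})-v=\sum_z\E\bigl[1-(1-Q_k(z))^m-Q_k(z)\bigr].
\]
The left side increases to $\gamma(m)$. On the right,
\[
1-(1-q)^m-q=q(1-q)\sum_{j=0}^{m-2}(1-q)^j.
\]
As $m$ varies these sums span the polynomials. So the measures in \eqref{nun} converge weakly, and \eqref{moments} follows.
\end{proof}

For the flow, let $G=(G_1,\ldots,G_m)$ be a standard Gaussian vector independent of everything else, and put $e_m=\E\max_iG_i$. With $Y=\sqrt V\,G$ define
\[
h(y)=\tilde\E\bigl[\max_i(y_i+Y_i)-\max_iY_i\bigr],\qquad y\in\R^m.
\]
The integrand is bounded by $\max_i|y_i|$. The function $h$ is convex, is $1$-Lipschitz for the supremum norm, and increases by $a$ when $a$ is added to every coordinate.

\begin{proposition}\label{cloud}
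Assume {\rm(D)}. Then $g(x)=\eps h(x/\eps)$ satisfies {\rm(P3)}, with $\beta(m)=\alpha\Theta e_m/\sigma_0$.
\end{proposition}

\begin{proof}
Let $\psi(y)=\max_iy_i-h(y)$. In terms of the gaps $r_i=\max_jy_j-y_i$,
\[
\psi(y)=\tilde\E\min_i\bigl(r_i+\max_jY_j-Y_i\bigr).
\]
Thus $\psi$ is a concave, nondecreasing function of the gaps, and
\[
0\leq\psi(y)\leq\tilde\E\min(\diam y,\diam Y).
\]
This gives \eqref{growth}.

We claim that $h$ solves the equation
\begin{equation}\label{cell}
\E\,h\bigl(J(y+\sqrt W\,G)\bigr)=h(y)+\Theta e_m .
\end{equation}
Write $V=W_1+V'/J_1^2$, where $V'$ is a copy of $V$ independent of $(J_1,W_1)$. Insert the definition of $h$ on the left, using $V'$ and an independent copy $G'$ of $G$, and take out the factor $J$. This factor changes the law of $(J,W)$ into that of $(J_1,W_1)$, so the left side equals
\[
\tilde\E\Bigl[\max_i\bigl(y_i+\sqrt{W_1}\,G_i+\sqrt{V-W_1}\,G_i'\bigr)-\sqrt{V-W_1}\,\max_iG_i'\Bigr].
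\]
Given $V$ and $W_1$, the sum of the two Gaussian vectors has the law of $\sqrt V\,G$. This proves \eqref{cell}.

Suppose $\diam x\leq K\eps$. After a shift, $x=\eps y$ with $|y_i|\leq K$. Put $v_0=\E\varphi_1(0)$. By Lemma \ref{onestep}, the Lipschitz property and \eqref{cell},
\[
b(x)=v_0-v+\eps\Theta e_m+O(\eps^2).
\]
The case $m=1$, in which $b=0$ and $e_1=0$, shows that $v-v_0=O(\eps^2)$. Since $\sigma\to\sigma_0$, the convergence required in (P3) follows.

For every $x$ we have $b(x)\geq0$ by Jensen's inequality. It remains to show that $b(x)\leq C\eps$. By Lemma \ref{onestep}, replacing $S(1)$ by $(\varphi_1(x_i))_{i\leq m}$ costs at most $C\eps$. The map $\varphi_1$ is increasing, so $\E\max_i\varphi_1(x_i)=\max_ix_i+v_0$. It also multiplies each gap by at least $e^{-M}$. Hence
\[
b(x)\leq C\eps+\eps\bigl(\psi(x/\eps)-\psi(e^{-M}x/\eps)\bigr).
\]
Fix $y$ and let $f(s)=\psi(sy)$ for $s\geq0$. This function is concave and nondecreasing, and its right derivative $f'$ vanishes at infinity. By convexity of $h$ and \eqref{cell}, $\E\,h(Jsy)\leq h(sy)+\Theta e_m$. As $\E J=1$, this says that $f(s)-\E f(sJ)\leq\Theta e_m$. Choose $\lambda>1$ with $\E(J-\lambda)^+>0$. Concavity gives
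\[
f(s)+f'(s)(sJ-s)-f(sJ)\geq s\,(J-\lambda)^+\bigl(f'(s)-f'(\lambda s)\bigr).
\]
Taking expectations, $f'(s)-f'(\lambda s)\leq C/s$, with $C$ independent of $y$. Summing over $s,\lambda s,\lambda^2s,\ldots$ gives $f'(s)\leq C/s$. Therefore $f(1)-f(e^{-M})\leq CM$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We work along a subsequence converging to $X$. Fix $s<t$, and let $F$ be a continuous function, with values in $[0,1]$, of the positions at finitely many times not exceeding $s$. Write $S_\Delta$ for the coordinates of $S$ in $\Delta$, and put
\[
I^n_K=\frac1n\,\#\{\lfloor ns\rfloor\leq k<\lfloor nt\rfloor:\diam S_\Delta(k)\leq K\rho_n\}.
\]
Let $\chi_\eta(x)=(1-\diam x_\Delta/\eta)^+$. Apply (P1) to each pair in $\Delta$. It shows that $I^n_K$ differs from $\int_s^t\chi_\eta(X^n(u))\,du$ by at most $C\sqrt t(K^{-1}+\eta)+o(1)$ in $L^1$. The integral is a continuous functional of the path. Evaluated at $X$, it decreases to $O_\Delta(t)-O_\Delta(s)$ as $\eta\downarrow0$. Consequently
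\begin{equation}\label{occ}
\lim_{K\to\infty}\limsup_{n\to\infty}\Bigl|\E\bigl[F(X^n)I^n_K\bigr]-\E\bigl[F(X)(O_\Delta(t)-O_\Delta(s))\bigr]\Bigr|=0 .
\end{equation}

By uniform integrability, $X_i(t)$ and $X_i(t)^2-t$ are martingales. For $i\neq j$ the process
\begin{equation}\label{cov}
X^n_i(t)X^n_j(t)-\frac1{n\sigma^2}\sum_{k<\lfloor nt\rfloor}\kappa\bigl(S_i(k)-S_j(k)\bigr)
\end{equation}
is a martingale. Since $|\kappa|\leq\sigma^2$, conditions (P1) and (P2) allow us to replace $\kappa(r)/\sigma^2$ by $\one(|r|\leq K\rho_n)$. The error in $L^1$ vanishes as $n\to\infty$ and then $K\to\infty$. Now \eqref{occ}, with $\Delta=\{i,j\}$, yields \eqref{bracket}.

Next let $H^n(t)=\bigl(g(S_\Delta(\lfloor nt\rfloor))-\lfloor nt\rfloor v\bigr)/\sigma\sqrt n$. By \eqref{growth}, $H^n(t)-f_\Delta(X^n(t))$ tends to $0$ in $L^1$. Also
\[
\E\bigl[F(X^n)(H^n(t)-H^n(s))\bigr]=\E\Bigl[F(X^n)\,\frac1n\sum_{k=\lfloor ns\rfloor}^{\lfloor nt\rfloor-1}\frac{\sqrt n\,b(S_\Delta(k))}\sigma\Bigr].
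\]
By (P3), up to an error $o(1)$ the right side is at least $\beta(m)\E[F(X^n)I^n_K]$. It exceeds this by at most $C\,\E[F(X^n)(t-s-I^n_K)]$. Let $n\to\infty$ and then $K\to\infty$. By \eqref{occ} we obtain both assertions about $Z$.
\end{proof}

\begin{proposition}\label{criterion}
Under {\rm(P1)--(P3)}, $X^n$ converges in law to sticky Brownian motions with splitting measure $\nu$.
\end{proposition}

\begin{proof}
Let $X$ be a limit point. In view of Lemma \ref{key} and uniqueness, we need only show that \eqref{mp} is a martingale. Let $A_\Delta$ be the increasing process in the Doob--Meyer decomposition of the continuous submartingale $f_\Delta(X)$. We prove by induction on $m=|\Delta|$ that
\begin{equation}\label{comp}
dA_\Delta(t)=\beta\bigl(m_\Delta(X(t))\bigr)\,dt.
\end{equation}
For $m=1$ both sides vanish. For $m\geq2$, Lemma \ref{key} gives
\[
\beta(m)\,dO_\Delta\leq dA_\Delta\leq\beta(m)\,dO_\Delta+C(dt-dO_\Delta).
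\]
So \eqref{comp} holds on the set of times when all the coordinates in $\Delta$ agree.

At any other time $X$ belongs to one of the open sets $U_\Gamma=\{f_\Gamma>f_{\Delta\setminus\Gamma}\}$, where $\Gamma$ is a proper non-empty subset of $\Delta$. On this set $f_\Delta=f_\Gamma$ and $m_\Delta=m_\Gamma$. The semimartingale $f_\Delta(X)-f_\Gamma(X)$ is thus constant from any rational time until the next time at which $X\notin U_\Gamma$. So is its finite variation part. These intervals cover $\{t>0:X(t)\in U_\Gamma\}$, and hence $dA_\Delta=dA_\Gamma$ there. The inductive hypothesis completes the proof of \eqref{comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The existence of $\nu_n$ is part of Proposition \ref{lattice}, and (P1) follows from Lemma \ref{visits}. From the definitions, $\gamma(2)=\frac12\E_0[|D_1|+w(D_1)]$. So by Lemma \ref{killed} and \eqref{moments},
\begin{equation}\label{mass}
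c\sqrt n\,\E_0|D_1|\leq\nu_n[0,1]\leq C\sqrt n\,\E_0|D_1|.
\end{equation}

In case (i), (P3) follows from Proposition \ref{lattice}. By \eqref{mass} we have $\E_0|D_1|\to0$, and then (A) gives $2(\sigma^2-\kappa(0))=\E_0D_1^2\to0$. Together with (B) this is (P2), and Proposition \ref{criterion} applies.

In case (ii), \eqref{mass} and Lemma \ref{visits} show that $D$ makes $o(n)$ visits to $0$ before time $nt$, in expectation. By (P1) and (B), the second term of \eqref{cov} then tends to $0$ in $L^1$. Any limit point is therefore a continuous martingale with $\langle X_i,X_j\rangle(t)=t\,\one(i=j)$, that is, a standard Brownian motion in $\R^N$.

For (iii), every subsequence has a further subsequence to which (i) or (ii) applies. It is enough to check that the possible limits have different laws. Consider sticky Brownian motions started from the origin, and let $R=X_1-X_2$. Then $\E|R(t)|\leq2\beta(2)t$ and $\E R(t)^4\leq Ct^2$, so $\E R(t)^2=O(t^{4/3})$ by H\"older's inequality. By \eqref{bracket}, the expected time spent off the diagonal before $t$ is therefore $o(t)$. Hence
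\[
\beta(m)=\lim_{t\downarrow0}t^{-1}\,\E\max_{i\leq m}X_i(t).
\]
These numbers determine $\nu$. For independent Brownian motions the limit is infinite when $m\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
Condition (P1) is Lemma \ref{flowvisits}. By Lemma \ref{onestep},
\[
\kappa(r)=\Cov(\varphi_1(0),\varphi_1(r))+O(\eps)
\]
uniformly in $r$, which with (D) gives (P2). Condition (P3) is Proposition \ref{cloud}. Since $e_m=\int(\Phi(z)-\Phi(z)^m)\,dz$, the substitution $q=1-\Phi(z)$ shows that $\alpha\Theta e_m/\sigma_0$ is given by \eqref{beta} for the stated measure. Now apply Proposition \ref{criterion}.
\end{proof}

\section{Some lemmas}

The first two lemmas concern the lattice model, and the last two concern the flow.

\begin{lemma}\label{visits}
Under {\rm(A)--(C)} we have $\inf_n\sigma>0$ and
\[
c_0=\inf_n\inf_{y\neq0}\E_y|D_1-y|>0.
\]
For all $r$, $y$ and $k$,
\[
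\E_y|D_1-y|\cdot\sum_{j<k}\PP_r(D_j=y)\leq2\sigma\sqrt k .
\]
\end{lemma}

\begin{proof}
By (C), $\inf_n\PP_y(D_1\neq y)>0$ for each $y\neq0$. Since $\E_y(D_1-y)^2\leq4\sigma^2$, this bounds $\sigma$ from below. By (B), $\E_y(D_1-y)^2=2(\sigma^2-\kappa(y))$ is then bounded below for all large $|y|$, uniformly in $n$. These squares are uniformly integrable by (A), so the first moments are bounded below too. This proves that $c_0>0$.

The submartingale $|D_j-y|$ has drift $\E_y|D_1-y|$ when $D_j=y$. Its total expected increase in $k$ steps is at most $\E_r|D_k-r|\leq2\sigma\sqrt k$.
\end{proof}

\begin{lemma}\label{killed}
Assume {\rm(A)--(C)}, and let $\mathcal G(r,y)=\sum_{j\geq0}\PP_r(D_j=y,\ j<T)$. For every $\delta>0$, and all $n$, $r$ and $y$,
\[
0\leq w(r)\leq\delta|r|+C_\delta,\qquad w(r)\leq C|r|,\qquad\mathcal G(r,y)\leq C|r|.
\]
\end{lemma}

\begin{proof}
We may suppose $r\neq0$. Let $w_k$ and $\mathcal G_k$ be the same quantities with the time horizon $k$. They are finite and increase with $k$. For $y\neq0$, the submartingale $|D_{j\wedge T}-y|$ gives
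\begin{equation}\label{green}
c_0\,\mathcal G_k(r,y)\leq\E_r|D_{k\wedge T}-y|-|r-y|\leq w_k(r)+2|r|.
\end{equation}
On the other hand $w_k(r)=\sum_{y\neq0}\mathcal G_k(r,y)\,a(y)$, where
\[
a(y)=\E_y|D_1|-|y|\leq2\,\E_y\bigl(|D_1-y|-|y|\bigr)^+\leq4\,\E\bigl(|\xi-v|-|y|/2\bigr)^+ .
\]
Put $\eps_R=\sup_n\sum_{|y|>R}a(y)$. Then
\[
\eps_R\leq C\sup_n\E\bigl[(\xi-v)^2;\ |\xi-v|>R/2\bigr],
\]
which tends to $0$ as $R\to\infty$ by (A).

For $0<|y|\leq R$, condition (C) says that each visit to $y$ is followed by absorption, within a bounded time, with probability bounded below. So these $y$ contribute at most a constant $C_R$ to $w_k(r)$. Using \eqref{green} for the other values of $y$,
\[
w_k(r)\leq C_R+\frac{\eps_R}{c_0}\bigl(w_k(r)+2|r|\bigr).
\]
Once $\eps_R\leq c_0/2$, it follows that $w_k(r)\leq2C_R+4\eps_R|r|/c_0$. This proves the bounds on $w$, and \eqref{green} gives the bound on $\mathcal G$.
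\end{proof}

\begin{lemma}\label{onestep}
Under {\rm(D)} the following hold.
\begin{itemize}
\item[(a)] $|S_i(1)-\varphi_1(S_i(0))|\leq\eps e^M\sup_{t\leq1}|B_i(t)|$. In particular $\sigma\to\sigma_0$.
\item[(b)] If $S_i(0)=\eps y_i$ with $|y_i|\leq K$, then
\[
S_i(1)=\varphi_1(0)+\eps J(y_i+\sqrt W\,G_i)+O(\eps^2)
\]
in $L^1$, uniformly in $y$. Here the $G_i$ are independent standard Gaussian variables, independent of $u$.
\item[(c)] $\E J=1$, $\Var J>0$, and $\Var(\varphi_1(r)-\varphi_1(0))\geq c\min(|r|,1)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Gronwall's inequality. For (b), put $U(t)=(S_i(t)-\varphi_t(0))/\eps$. For $t\leq1$, Gronwall's inequality gives $|U(t)|\leq e^M(K+\sup_{s\leq1}|B_i(s)|)$. Also
\[
dU=\partial_xu(t,\varphi_t(0))\,U\,dt+dB_i+O(\eps U^2)\,dt .
\]
Without the last term the solution is $\varphi_t'(0)\bigl(y_i+\int_0^t\varphi_s'(0)^{-1}dB_i(s)\bigr)$. Given $u$, the integral up to time $1$ is centred Gaussian with variance $W$.

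For (c), shift invariance gives $\E[\varphi_1(r)-\varphi_1(0)]=r$, and so $\E J=1$. Let $s(r)$ be the standard deviation of $\varphi_1(r)-\varphi_1(0)$. Shift invariance and the triangle inequality give $s(jr)\leq j\,s(r)$ for integers $j\geq1$. By (D), $s(r)\geq\sigma_0$ for all large $|r|$. Hence $s(r)\geq c\min(|r|,1)$. Dividing by $|r|$ and letting $r\to0$ shows that $\Var J>0$.
\end{proof}

\begin{lemma}\label{flowvisits}
Under {\rm(D)}, condition {\rm(P1)} holds with $\rho_n=\eps$.
\end{lemma}

\begin{proof}
The centred variable $\varphi_1(r)-\varphi_1(0)-r$ is bounded by $C\min(|r|,1)$. By Lemma \ref{onestep}(c), its modulus is at least $c\min(|r|,1)$ with probability bounded below. By Lemma \ref{onestep}(a), there are then $K_0$ and $c\in(0,1)$ such that, for large $n$,
\[
\PP_r\bigl(|D_1-r|\geq c\min(|r|,1)\bigr)\geq c\qquad\text{whenever }|r|\geq K_0\eps.
\]
For $\ell\geq K_0\eps$ let $H$ be the even convex function with $H''=1/(4\ell)$ on $[-4\ell,4\ell]$ and $H''=0$ elsewhere. The submartingale $H(D_k)$ has drift at least $c'\min(\ell,1)^2/\ell$ when $\ell<|D_k|\leq2\ell$. As $|H'|\leq1$, its expected increase in $k$ steps is at most $2\sigma\sqrt k$. So the expected number of times before $nt$ at which $\ell<|D_k|\leq2\ell$ is at most $C\sqrt{nt+1}\,(\ell+\ell^{-1})$. Sum this over those $\ell=2^jK\eps$, $j\geq0$, which are less than $\eta\sqrt n$, and recall that $\eps=\alpha/\sqrt n$.
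\end{proof}

\section{Stochastic flows of kernels}

So far we have averaged over the environment. The results also describe a cloud of particles in one realization of it. By \cite{lr1} and \cite{hw}, there is a flow of random kernels $(K_{s,t};s\leq t)$ associated with each $\nu$. It has independent increments, and $\E[K_{s,t}^{\otimes N}]$ is the transition kernel of $N$ sticky Brownian motions.

In either of our models, start a particle at time $\lfloor ns\rfloor$ from $\lfloor ns\rfloor v+x\sigma\sqrt n$, rounded down in the lattice case. Let $K^n_{s,t}(x,\cdot)$ be the conditional law, given the environment, of its position at time $\lfloor nt\rfloor$, rescaled as in \eqref{scale}.

\begin{theorem}\label{kernels}
Under the hypotheses of Theorem \ref{main}{\rm(i)} or of Theorem \ref{flow}, any finitely many of the random measures $K^n_{s,t}(x,\cdot)$ converge jointly in law to the corresponding measures $K_{s,t}(x,\cdot)$.

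In the lattice case, rank the masses which $K^n_{0,1}(0,\cdot)$ gives to individual sites in decreasing order. This sequence converges in law, in the product topology, to the ranked sequence of atoms of $K_{0,1}(0,\cdot)$.
\end{theorem}

\begin{proof}
Integrate bounded continuous functions against the measures in question, and take a mixed moment. The result is an expectation for finitely many particles, started and observed at prescribed times. By the Markov property it is obtained by composing finitely many transition operators. Our theorems give convergence of these operators along every convergent sequence of starting points, and this property survives composition. So the mixed moments converge. The convergence of the mean measures gives tightness, and the moments determine the limit.

For the second part write $\mu_n=K^n_{0,1}(0,\cdot)$ and $\mu=K_{0,1}(0,\cdot)$. Decompose according to the last visit of $D$ to $0$. Then Lemma \ref{killed} and \eqref{mass} give, for $y\neq0$,
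\[
\PP_0(D_n=y)\leq\E_0\,\mathcal G(D_1,y)\leq C\,\E_0|D_1|\leq C/\sqrt n .
\]
For $m\geq2$ let $p_m(\mu)=\sum_x\mu(\{x\})^m$, and put $\chi_\eta(x)=(1-\diam x/\eta)^+$ on $\R^m$. The last bound implies
\[
\E\Bigl|\int\chi_\eta\,d\mu_n^{\otimes m}-p_m(\mu_n)\Bigr|\leq Cm^2\eta .
\]
The integral is a continuous function of the measure, and for $\mu$ it decreases to $p_m(\mu)$ as $\eta\downarrow0$. So $(p_m(\mu_n))_{m\geq2}$ converges in law to $(p_m(\mu))_{m\geq2}$. The nonincreasing, nonnegative sequences with sum at most one form a compact set. The map from such a sequence to its power sums is continuous and injective, and therefore has a continuous inverse.
\end{proof}

The limit $K_{0,1}(0,\cdot)$ is purely atomic \cite[Theorem 2.8]{sss}. Thus in the lattice model the most likely site at time $n$ carries a fraction of the mass that does not vanish as $n\to\infty$.

We end with two environments for which $\nu$ is explicit, however long the jumps are. In both the sites are independent and $\eps=\alpha/\sqrt n$. We fix a law $p$ on $\Z$ with finite variance $\sigma^2$, not carried by a coset of a proper subgroup.

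\begin{proposition}
If $\omega_{0,0}$ has the Dirichlet distribution with parameters $(\eps p(x))_{x\in\Z}$, then Theorem \ref{main}{\rm(i)} applies with $\nu(dq)=\frac12\alpha\sigma\,dq$. If instead $\omega_{0,0}=(1-\eps)\delta_\zeta+\eps p$, where $\zeta$ has law $p$, then it applies with $\nu=\frac12\alpha\sigma(\delta_0+\delta_1)$.
\end{proposition}

\begin{proof}
In both cases $\xi$ has law $p$, so (A)--(C) hold and $g$ does not depend on $n$. Let $\zeta,\zeta'$ be independent with law $p$, and let $\mathfrak a$ be the potential kernel of the walk with step $\zeta-\zeta'$. By \cite[Chapter VII]{sp}, it vanishes at $0$ and is harmonic elsewhere, $\E\,\mathfrak a(\zeta-\zeta')=1$, and $2\sigma^2\mathfrak a(r)/|r|\to1$ as $|r|\to\infty$. Now $\mathfrak a(D_{k\wedge T})$ is a martingale, $T$ is finite, and $\E_r|D_{k\wedge T}|$ is bounded. It follows that $|r|+w(r)=2\sigma^2\mathfrak a(r)$, and so $\E\,g(\zeta,\zeta')-v=\sigma^2$.

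In both models $\{\xi_1,\ldots,\xi_m\}$ is the set of values taken by a random number of independent draws from $p$. There are three or more draws with probability $O(\eps^2)$. In the first model, P\'olya's urn shows that there are exactly two with probability $\eps\sum_{j=1}^{m-1}j^{-1}+O(\eps^2)$. In the second the probability is $m\eps+O(\eps^2)$ for $m\geq2$. Hence $\sqrt n\,\gamma(m)/\sigma$ tends to $\alpha\sigma\sum_{j=1}^{m-1}j^{-1}$ and to $\alpha\sigma m$ respectively. These are the values of \eqref{beta} for the two stated measures, and \eqref{moments} gives the result.
\end{proof}

The first example shows that the exactly solvable flow of \cite{lr2} is the limit of Dirichlet environments with any such jump law, extending \cite{ll}. The second is the natural lattice version of molecular diffusivity. In it particles leave a cluster one at a time, whereas in Theorem \ref{flow} the stretching by the flow makes clusters break into macroscopic parts.

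\end{document}
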